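# Local time from discrete observations of a reversible Markov process: a universal central limit theorem and the optimal rate

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Markov process is observed at times $0,h,2h,\dots$. How accurately can its local time at a point be recovered, and what is the law of the error?

**Best previous results.**

- Borodin [B], for Brownian motion, and Jacod [J2], for diffusions with regular coefficients, obtained mixed normal errors of order $h^{1/4}$.
- Mazzonetto [M] did the same for oscillating-skew Brownian motion. For piecewise $C^1$ coefficients she treated only the number of crossings, leaving general statistics of general singular diffusions open. Lejay and Mazzonetto [LM] deduced the limit law of the maximum likelihood estimator of skewness.
- At sticky points, Anagnostakis and Mazzonetto [A, AM] proved laws of large numbers and consistency of estimators.
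- Optimal estimation was studied for Brownian models by Ivanovs and Podolskij [IP], and for symmetric stable processes in [AL, AJP].

All central limit theorems for this problem that I know rest on a self-similar process or a reduction to one. Attributions and novelty claims are from memory, without a literature search.

**What is new.**

1. Theorem 1 is a stable functional central limit theorem for reversible Markov processes with a local time, with **no smoothness, scaling or heat kernel estimate assumed**. It covers one-dimensional diffusions with arbitrary scale and speed, symmetric jump processes, and diffusions on graphs and fractals.
2. Theorem 2 gives the **optimal error among all estimators**, under one condition on excursion lengths. Its square is comparable to the real part of the Green function at the sampling frequency. At a sticky Brownian point the optimal error is $h^{3/4}$.
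3. Theorem 3 gives the fluctuations of the number of crossings for an arbitrary diffusion.
4. Theorem 4 solves the problem left open in [M], with the sharp Hölder threshold on the coefficients.
5. Corollary 5 gives confidence intervals for skewness and stickiness.

The proofs use nothing from [M]. I borrow martingale approximation by a resolvent (Gordin–Lifšic, Kipnis–Varadhan), spectral calculus for Riemann sums [AC], the Kunita–Watanabe generating martingales, and self-normalisation (Lobato, Shao). The main new estimate is Lemma 7.

## 2. Setting and results

**Standing assumption.** $X$ is a Hunt process with infinite lifetime on a locally compact separable metric space, with augmented natural filtration $(\mathcal F_t)$, shifts $\theta_t$ and semigroup $P_t$. With respect to a Radon measure $m$, it has a jointly measurable density $p_t(x,y)=p_t(y,x)$ satisfying the Chapman–Kolmogorov equations. The point $o$ is regular for itself, and its local time $L$ is normalised by
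$$\mathbf E_xL_t=\int_0^tp_s(x,o)\,ds<\infty .$$

Every regular one-dimensional diffusion without killing, absorption or explosion satisfies this, with $m$ its speed measure [IM].

Write $\mathbf P_m=\int\mathbf P_x\,m(dx)$ and $m(g)=\int g\,dm$. For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(m)$, and $\|\cdot\|_\infty$ is the supremum norm. Constants $c,C>0$ do not depend on $x$ or on $h\in(0,1]$.

The symbol $\Rightarrow$ denotes stable convergence in law under each $\mathbf P_x$, in Skorokhod space for processes, as $h\to0$ along a given sequence. The Brownian motion $B$ and the standard normal variable $Z$ are independent of $X$.

Put $p(t)=p_t(o,o)$. Since $p(t+2s)=\langle p_s(o,\cdot),P_tp_s(o,\cdot)\rangle$, the spectral theorem gives $p(t)=\int_{[0,\infty)}e^{-zt}\mu(dz)$ for a positive measure $\mu$. Define
$$G(\lambda)=\int\frac{\mu(dz)}{\lambda+z},\qquad \ell_h=G(1/h),\qquad T=\inf\{t\ge0:X_t=o\},$$
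$$\phi_\lambda(x)=\mathbf E_xe^{-\lambda T},\qquad \pi_s(x)=\mathbf P_x(T\le s).$$

### 2.1 The central limit theorem

For a functional $Y$ of the path on $[0,h]$, write $Y_k=Y\circ\theta_{(k-1)h}$. Let $F=F^h$ be such a Borel functional, typically $f_h(X_0,X_h)$. Our statistic is
$$V_t^h=\sum_{1\le k\le t/h}F_k .$$
Let $\kappa=\min\{k\ge1:kh\ge T\}$. For $\lambda\in\{1,2\}$, set
$$R_\lambda g(x)=\mathbf E_x\sum_{0\le k<\kappa}e^{-\lambda kh}g(X_{kh}),\qquad [g]_\lambda=\|R_\lambda|g|\|_\infty+m(R_\lambda|g|).$$

**Definition.** The family $(F^h)$ is *local* if $\sup_h\big[\mathbf E_\cdot(|F|+F^2)\big]_1<\infty$.

This says that the statistic accumulates only $O(1)$ before the process reaches $o$. A sufficient condition is $\mathbf E_x(|F|+F^2)\le C\pi_{jh}(x)$ for a fixed integer $j$. Indeed,
$$R_1\pi_{jh}(x)=\sum_{k\ge0}e^{-kh}\mathbf P_x(k<\kappa\le k+j)\le je^j\phi_1(x),\tag{1}$$
and $m(\phi_1)<\infty$ by (4) below.

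For a local family, define
$$c_h=\frac{\mathbf E_mF}{h},\qquad \xi=F-c_hL_h,\qquad
\Gamma_h=\frac1h\Big(\mathbf E_m\xi^2+2\sum_{k\ge1}e^{-kh}\,\mathbf E_m[\xi_1\xi_{k+1}]\Big).$$

**Theorem 1.** Let $(F^h)$ be local.

(a) We have $0\le\Gamma_h\le Ch^{-1}\mathbf E_m(|F|+F^2)\le C/\ell_h$. Uniformly in $x$, $h$ and bounded $t$,
$$\Big|\,\|V_t^h-c_hL_t\|_{L^2(\mathbf P_x)}-\sqrt{\Gamma_h\,\mathbf E_xL_t}\,\Big|\le C .$$

(b) Suppose that $b_h\to\infty$, that $\Gamma_h/b_h^2\to K\in[0,\infty)$, and that
$$h^{-1}\mathbf E_m(|F|-\epsilon b_h)_+^2=o(b_h^2)\quad\text{for every }\epsilon>0.\tag{2}$$
Then $(V^h-c_hL)/b_h\Rightarrow\sqrt K\,B_L$.

Condition (2) is automatic for uniformly bounded $F^h$. For such statistics, the error is bounded in $L^2$ when $\Gamma_h$ is bounded, and
$$\frac{V^h-c_hL}{\sqrt{\Gamma_h}}\Rightarrow B_L\qquad\text{whenever }\Gamma_h\to\infty .$$

### 2.2 Optimal estimation

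Under $\mathbf P_o$, the inverse local time $\tau_r=\inf\{t:L_t>r\}$ is a possibly killed subordinator, with Laplace exponent
$$\Phi(\lambda)=1/G(\lambda)=\mathsf d\lambda+\int_{(0,\infty]}(1-e^{-\lambda u})\,\nu(du).$$
The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [SSV, Theorem 7.3]. Hence $\nu$ has a nonincreasing density $\nu(u)$ on $(0,\infty)$.

Put $\Lambda_h=\int(1\wedge u^2/h^2)\,\nu(du)$. The following condition says that excursions of length comparable to $h$ contribute a fixed share of $\Lambda_h$:
$$0<\Lambda_h\le C\,h\,\nu(h)\quad\text{for all small }h.\tag{R}$$

Define
$$\hat f_h(x,y)=\mathbf E_x[L_h\mid X_h=y]=\frac{\int_0^hp_s(x,o)p_{h-s}(o,y)\,ds}{p_h(x,y)},$$
$$\hat L_t^h=\sum_{1\le k\le t/h}\hat f_h(X_{(k-1)h},X_{kh}),\qquad v(h)=\frac1h\mathbf E_m\big(L_h-\hat f_h(X_0,X_h)\big)^2 .$$

**Theorem 2.**

(a) Always, $v(h)\le4\operatorname{Re}G(i/h)\le16\,\ell_h^2\Lambda_h$. Every local family of the form $f_h(X_0,X_h)$ satisfies $\Gamma_h\ge c_h^2v(h)$.

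(b) Under (R), as $h\to0$,
$$v(h)\asymp\operatorname{Re}G(i/h)\asymp\ell_h^2\Lambda_h,\qquad\frac{\hat L^h-L}{\sqrt{v(h)}}\Rightarrow B_L .$$

(c) Under (R), for all $t,y>0$ and **any** estimators $\tilde L^h$ measurable with respect to $(X_{kh})_{k\ge0}$,
$$\limsup_{h\to0}\mathbf P_x\big(|\tilde L^h-L_t|\le y\sqrt{v(h)}\big)\le\mathbf P_x\big(\sqrt{L_t}\,|Z|\le y\big).$$
By (b), $\hat L_t^h$ attains this bound.

(d) Suppose $\Phi(\lambda)-\mathsf d\lambda\asymp\lambda^\alpha$ at infinity, with $0<\alpha<1$. Then (R) holds. The optimal error $\sqrt{v(h)}$ has order $h^{\alpha/2}$ if $\mathsf d=0$, and order $h^{1-\alpha/2}$ if $\mathsf d>0$.

Part (d) applies with $\mathsf d=0$ whenever $p(t)\asymp t^{\alpha-1}$ near zero. In that case every local statistic $f_h(X_0,X_h)$ with $|c_h|\asymp1/\ell_h$ has $\Gamma_h\asymp h^{-\alpha}$, by Theorems 1(a) and 2(a). It is therefore automatically nondegenerate and rate-optimal.

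Call $X$ *elliptic* if it is the diffusion on $\mathbb R$ with Dirichlet form $\frac12\int a\,(u')^2dx$ on $L^2(m)$, where $m=w\,dx+\rho\delta_0$. Here $a,w$ are Borel, bounded, and bounded away from zero. The constant $\rho\ge0$ is the stickiness at $o=0$. The variational formula
$$\Phi(\lambda)=\min\Big\{\tfrac12\int a\,(u')^2dx+\lambda\, m(u^2):u(0)=1\Big\}$$
gives $\Phi(\lambda)-\rho\lambda\asymp\sqrt\lambda$. With the standard on-diagonal estimates for the other examples, we obtain:

| Process | Optimal error |
|---|---|
| Elliptic, measurable coefficients, $\rho=0$ | $h^{1/4}$ |
| Elliptic, measurable coefficients, $\rho>0$ | $h^{3/4}$ |
| Reflecting Bessel or CIR of dimension $\delta\in(0,2)$, at $0$ | $h^{(2-\delta)/4}$ |
| Symmetric Lévy, exponent of order $\lvert\xi\rvert^\beta$ at infinity, $1<\beta\le2$ | $h^{(\beta-1)/(2\beta)}$ |
| Brownian motion on the Sierpiński gasket [BP] | $h^{(1-\log3/\log5)/2}$ |

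### 2.3 Applications

**Theorem 3 (crossings).** Let $X$ be any one-dimensional diffusion satisfying the standing assumption, with $o=0$. The family $F=\mathbf 1\{X_0X_h<0\}$ is local, and $\Gamma_h\asymp c_h$. Hence the number of crossings is bounded in $L^2$ when $c_h$ is bounded, and $(V^h-c_hL)/\sqrt{\Gamma_h}\Rightarrow B_L$ when $c_h\to\infty$.

**Theorem 4 (singular equations).** Let $X$ be elliptic with $\rho=0$, and let $a,w$ have one-sided limits $a_\pm,w_\pm$ at $0$. Let $f$ be Borel with
$$|f(x,y)|\le\bar f(x)e^{C|y-x|},\qquad \bar f\text{ bounded},\qquad\int|x|\bar f(x)\,dx<\infty .$$
Take $F=f(X_0/\sqrt h,X_h/\sqrt h)$. Then $\bar c_h:=\sqrt h\,c_h\to\bar c_0$ and $\sqrt h\,\Gamma_h\to K_f$, with limits depending only on $f,a_\pm,w_\pm$, and
$$h^{-1/4}\big(\sqrt h\,V^h-\bar c_hL\big)\Rightarrow\sqrt{K_f}\,B_L .$$
If $|a(x)-a_\pm|+|w(x)-w_\pm|\le C|x|^\gamma$ for $\pm x>0$, with $\gamma>1/2$, then $\bar c_h$ can be replaced by $\bar c_0$. This replacement can fail for $\gamma=1/2$.

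The conclusion with $\bar c_0$ also holds for every nonexploding solution of
$$dX_t=\mathsf b(X_t)\,dt+\sigma(X_t)\,dW_t+\beta\,dL_t,\qquad|\beta|<1.$$
Here $L$ is the symmetric local time at $0$, the Borel functions $\mathsf b,\sigma,1/\sigma$ are locally bounded, and $\sigma(x)=\sigma_\pm+O(|x|^\gamma)$ as $x\to0^\pm$, with $\gamma>1/2$.

The constants are thus those of the oscillating-skew Brownian motion obtained by freezing the coefficients. Even for that process, [M] requires a moment of $\bar f$ of order greater than three.

**Corollary 5 (confidence intervals).** Start at $o$. Let $A_h,A_h'$ be disjoint sets such that $\mathbf 1_{A_h}(X_0)$ and $\mathbf 1_{A_h'}(X_0)$ are local, with corresponding counts $V,V'$. Suppose that $m(A_h)/h\to\infty$ and that $\vartheta_h=m(A_h)/m(A'_h)$ is bounded. Put $\hat\vartheta=V_1/V_1'$.

Then $r_h(\hat\vartheta/\vartheta_h-1)\Rightarrow Z/\sqrt{L_1}$ for some $r_h\asymp\sqrt{m(A_h)/h}$, and
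$$\frac{V_1'\,(\hat\vartheta-\vartheta_h)}{\sup_{t\le1}|V_t-\hat\vartheta V_t'|}\Rightarrow\frac{B_1}{\sup_{s\le1}|B_s-sB_1|}.$$

The last statement requires no knowledge of the variance or the rate. For elliptic $X$ satisfying the Hölder condition of Theorem 4, two choices are of interest.

- With $A_h=(0,\sqrt h]$ and $A_h'=[-\sqrt h,0)$, one estimates $w_+/w_-$. For the equation above, this is $(1+\beta)\sigma_-^2/((1-\beta)\sigma_+^2)$.
- If $\rho>0$, take $A_h=\{0<|x|\le\sqrt h\}$ and $A_h'=\{0\}$. Then $\sqrt h/\hat\vartheta$ estimates the normalised stickiness $\rho/(w_++w_-)$.

In both cases locality follows from (15) below. The error has order $h^{1/4}$, and the relative bias $O(h^{\gamma/2})$ is negligible.

## 3. The sampling lemma

The strong Markov property gives, for nonnegative measurable $H$,
$$\mathbf E_x\int_0^\infty H_s\circ\theta_s\,dL_s=\int_0^\infty p_s(x,o)\,\mathbf E_oH_s\,ds.\tag{3}$$
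Stopping at $T$, and then integrating in $x$, gives
$$G(\lambda)\phi_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x,o)\,dt,\qquad m(\phi_\lambda)=\frac1{\lambda G(\lambda)},\qquad\mathbf E_mL_t=t.\tag{4}$$
We shall repeatedly use
$$\begin{gathered}hp(h)\le\mathbf E_oL_h\le e\ell_h,\qquad \mathbf E_xL_h\le e\ell_h\pi_h(x),\\ \mathbf E_xL_h^2\le2e\ell_h\mathbf E_xL_h,\qquad \frac h{e\ell_h}\le m(\pi_h)\le\frac{eh}{\ell_h}.\end{gathered}\tag{5}$$
The first three follow from monotonicity of $p$, stopping at $T$, and the identity $L_h^2=2\int_0^h(L_h-L_s)\,dL_s$, respectively. For the last, integrate the second and use $\pi_h\le e\phi_{1/h}$. By (1), the family $L_h/\ell_h$ is local.

Symmetry and (3) also give
$$\mathbf E_m[\psi_1(X_0)L_h\psi_2(X_h)]=\int_0^hP_s\psi_1(o)\,P_{h-s}\psi_2(o)\,ds.\tag{6}$$

**Lemma 6.** Let $Q_t$ be a symmetric sub-Markov semigroup with density $q_t$. Let $g\in L^2$ be bounded, let $\lambda>0$, and put $\psi(t)=e^{-\lambda t}Q_tg(x)$. For $s\in[0,h]$,
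$$\Big|\sum_{j\ge0}\psi(s+jh)-\frac1h\int_0^\infty\psi(t)\,dt\Big|\le2\|g\|_\infty+\|q_h(x,\cdot)\|_2\|g\|_2 .$$

*Proof.* Compare the $j$th term with the average of $\psi$ over $[jh,(j+1)h]$. The term $j=0$ contributes at most $2\|g\|_\infty$. The others contribute at most the total variation of $\psi$ on $[h,\infty)$.

For $t\ge h$, the spectral theorem gives
$$\psi(t)=e^{-\lambda t}\langle q_h(x,\cdot),Q_{t-h}g\rangle=\int e^{-\lambda t-(t-h)z}\varrho(dz),$$
where the signed measure $\varrho$ has total variation at most $\|q_h(x,\cdot)\|_2\|g\|_2$. Each integrand is monotone in $t$ with values in $[0,1]$. ∎

**Lemma 7.** Let $\lambda\in\{1,2\}$ and $U_\lambda=\sum_{k\ge0}e^{-\lambda kh}P_{kh}$. If $[g]_\lambda<\infty$, then
$$m(|g|)\le C[g]_\lambda\,h/\ell_h,\tag{7}$$
$$\big|U_\lambda g-h^{-1}m(g)\,G(\lambda)\phi_\lambda\big|\le R_\lambda|g|+C[g]_\lambda\,\phi_\lambda.\tag{8}$$

*Proof.* The semigroup killed at $T$ is symmetric, so $R_\lambda$ is symmetric. Since $(\kappa-1)h\le T\le\kappa h$,
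$$\frac{1-\phi_\lambda}{\lambda h}\le R_\lambda1\le1+\frac{1-\phi_\lambda}{\lambda h},\qquad R_\lambda\pi_h=\mathbf E_\cdot e^{-\lambda(\kappa-1)h}\ge\phi_\lambda.\tag{9}$$
Therefore
$$m(|g|(1-\phi_\lambda))\le\lambda h[g]_\lambda,\qquad m(|g|\phi_\lambda)\le m(\pi_hR_\lambda|g|)\le[g]_\lambda\,eh/\ell_h.$$
Adding these and using $\ell_h\le G(1)$ proves (7).

Put $\psi(t)=e^{-\lambda t}P_tg(o)$. The strong Markov property at $T$ gives
$$U_\lambda g(x)=R_\lambda g(x)+\mathbf E_x\Big[e^{-\lambda T}\sum_{j\ge0}\psi(\kappa h-T+jh);\,T<\infty\Big].$$
We have $\|g\|_\infty\le[g]_\lambda$. By (5) and (7),
$$\|p_h(o,\cdot)\|_2^2\,\|g\|_2^2\le p(2h)\,\|g\|_\infty\, m(|g|)\le C\,\frac{\ell_h}h\cdot\frac h{\ell_h}\,[g]_\lambda^2 .$$
The scale $\ell_h$ cancels, which is why no regularity is needed. By Lemma 6, the inner sum equals $h^{-1}\int\psi+O([g]_\lambda)$. Finally, by (4),
$$h^{-1}\!\int\psi=h^{-1}G(\lambda)\,m(g\phi_\lambda)=h^{-1}G(\lambda)\,m(g)+O([g]_\lambda).\qquad∎$$

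## 4. Proof of Theorem 1

Throughout, $t$ is bounded and $n=\lfloor t/h\rfloor$.

**Step 1: a martingale at bounded distance.** By (7), $h^{-1}\mathbf E_m(|F|+F^2)\le C/\ell_h$. In particular $|c_h|\le C/\ell_h$, so $\xi$ is local.

Let $g=\mathbf E_\cdot\xi$ and $u=U_1g$. Since $m(g)=0$, (8) gives
$$\|u\|_\infty+m(|u|)\le C .$$
Define
$$D=\xi+e^{-h}u(X_h)-u(X_0),\qquad q(x)=\mathbf E_xD^2,\qquad\tilde\Gamma=m(q)/h.$$
Since $u=g+e^{-h}P_hu$, we have $\mathbf E_xD=0$. Thus $M_n=\sum_{k\le n}D_k$ is a martingale, and telescoping gives
$$|V_t^h-c_hL_{nh}-M_n|\le(2+t)\|u\|_\infty\le C.\tag{10}$$

The Markov property gives $h\Gamma_h=\mathbf E_m\xi^2+2e^{-h}\mathbf E_m[\xi u(X_h)]$. By (5), this is at most $C\,\mathbf E_m(|F|+F^2)$. Integrating the identity $\mathbf E_x(\xi+e^{-h}u(X_h))^2=q(x)+u(x)^2$ gives
$$\Gamma_h=\tilde\Gamma+h^{-1}(1-e^{-2h})\|u\|_2^2,\qquad\text{so}\qquad0\le\Gamma_h-\tilde\Gamma\le C.\tag{11}$$
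This proves the first assertion of (a).

**Step 2: the conditional variance satisfies $[q]_2\le C$.** Orthogonality of martingale increments gives
$$R_2q(x)=\lim_{j\to\infty}\mathbf E_x\Big(\sum_{k\le\kappa\wedge j}e^{-(k-1)h}D_k\Big)^2 .$$
By telescoping, the sum has absolute value at most
$$H+\|u\|_\infty e^{-(\kappa\wedge j)h}+|u(x)|,\qquad\text{where } H=\sum_{1\le k\le\kappa}e^{-(k-1)h}|\xi_k|.$$
Put $\bar g=\mathbf E_\cdot(|\xi|+\xi^2)$. Expand $H^2$ and apply the Markov property to the cross terms:
$$\mathbf E_xH^2\le(1+2\|R_1\bar g\|_\infty)\,R_1\bar g(x).$$
Thus $R_2q\le C(R_1\bar g+\phi_2+u^2)$. The right side is bounded and integrable, uniformly in $h$.

**Step 3: the bracket.** Put $\xi'=q(X_0)-\tilde\Gamma L_h$ and
$$S_n=\sum_{k\le n}\xi_k'=\langle M\rangle_n-\tilde\Gamma L_{nh}.$$
The function $g'=\mathbf E_\cdot\xi'$ satisfies $m(g')=0$. It also satisfies $[g']_2\le C$, by Step 2 and $\tilde\Gamma\ell_h\le C$. Hence $U_2g'$ is bounded by (8). The telescoping of Step 1, with discount $e^{-2h}$, gives
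$$\sup_x\max_{j\le n}|\mathbf E_xS_j|\le C.\tag{12}$$
With (5) and (11), this yields $\mathbf E_xM_n^2=\Gamma_h\mathbf E_xL_t+O(1)$. Also $\|c_h(L_t-L_{nh})\|_{L^2(\mathbf P_x)}\le C$. Now (10) completes the proof of (a).

By (12), $|\mathbf E_x[S_n-S_k\mid\mathcal F_{kh}]|\le C$. By (5) and $q\le C$,
$$\mathbf E_x(|\xi'|+\xi'^2)\le C\big(q(x)+\tilde\Gamma\,\mathbf E_xL_h\big).$$
Consequently,
$$\mathbf E_xS_n^2=\sum_{k\le n}\mathbf E_x\big[\xi_k'^2+2\xi_k'(S_n-S_k)\big]\le C(1+\Gamma_h).$$
Under the hypotheses of (b), it follows that
$$\langle M\rangle_n/b_h^2\to KL_t\quad\text{in }L^2(\mathbf P_x).\tag{13}$$

**Step 4: the Lindeberg condition.** Put $Y=|c_h|L_h$. Stopping when $|c_h|L$ first exceeds $y$ gives
$$\mathbf E_m(Y-y)_+^2\le\mathbf P_m(Y>y)\,\mathbf E_oY^2\le C\,\mathbf P_m(Y>y).$$
Since $Y\le|F|+|D|+C$, for large $y$ we have
$$\mathbf P_m(Y>y)\le16y^{-2}\big(\mathbf E_m(|F|-y/4)_+^2+h\Gamma_h\big).$$
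Let $W=(|F|-\epsilon b_h)_+^2+(Y-\epsilon b_h)_+^2$. These bounds and (2) give $h^{-1}\mathbf E_mW=o(b_h^2)$. Since $[\mathbf E_\cdot W]_1\le C$, (8) gives
$$\mathbf E_x\sum_{k\le n+1}W_k=o(b_h^2).$$
For small $h$, $D^2\mathbf 1\{|D|>6\epsilon b_h\}\le8W$. Hence $\chi_k=D_k/b_h$ satisfies
$$\sum_{k\le n}\mathbf E_x[\chi_k^2;|\chi_k|>\epsilon]\to0\quad\text{for every }\epsilon>0.\tag{14}$$
The same estimate gives $\max_{k\le n+1}Y_k/b_h\to0$ in probability. By (10), it now suffices to prove $\sum_{k\le\cdot/h}\chi_k\Rightarrow\sqrt K\,B_L$.

**Step 5: continuous martingales do not charge the visits to $o$.** We claim that the continuous part $N^c$ of every $L^2$-bounded martingale $N$ satisfies
$$\int\mathbf 1\{X_s=o\}\,d\langle N^c\rangle_s=0.$$

If $\varphi$ is a resolvent of a bounded function, then $\varphi(X)$ is a semimartingale. By the occupation density formula, $d\langle\varphi(X)^c\rangle$ does not charge $\{s:\varphi(X_s)=\varphi(o)\}$.

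Now let $N_\infty=\prod_{j\le r}I_j$, where $I_j=\int_0^\infty e^{-\lambda_js}\psi_j(X_s)\,ds$ and the $\psi_j$ are bounded and continuous. Splitting each integral at time $s$ gives
$$N_s=\sum_{J\subset\{1,\dots,r\}}A_s^J\varphi_J(X_s),\qquad\varphi_J=\mathbf E_\cdot\prod_{j\in J}I_j,$$
with $A^J$ continuous, adapted and of finite variation. For $J\neq\emptyset$, the function $\varphi_J$ is the resolvent, with parameter $\sum_{j\in J}\lambda_j$, of $\sum_{j\in J}\psi_j\varphi_{J\setminus\{j\}}$. So the claim holds for this $N$.

These products span an algebra generating $\sigma(X)$, so their span is dense in $L^2(\mathbf P_x)$. The terminal values for which the claim holds form a closed subspace, and the claim follows.

**Step 6: stable convergence.** Write $\mathbf E^{(k)}=\mathbf E_x[\,\cdot\mid\mathcal F_{(k-1)h}]$ and $\Delta_kN=N_{kh}-N_{(k-1)h}$. We use Jacod's theorem ([J1]; [JS, §IX.7], with reference martingale zero):

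> Let $\chi_k$ be square-integrable martingale differences. Suppose that for each $t$, $\sum_{k\le t/h}\mathbf E^{(k)}\chi_k^2\to C_t$ in probability, with $C$ continuous, and that (14) holds. Suppose also that $\sum_{k\le t/h}\mathbf E^{(k)}[\chi_k\Delta_kN]\to0$ in probability for every bounded martingale $N$. Then $\sum_{k\le\cdot/h}\chi_k\Rightarrow B_C$.

Only the last hypothesis remains to be checked. By Cauchy–Schwarz, $\mathbf E_x\sum_{k\le n}|\chi_k\Delta_kN|\le C\|N_\infty\|_{L^2}$. By density, it suffices to treat two kinds of $L^2$-bounded martingales.

*If $N$ has integrable variation*, split according to whether $|\chi_k|\le\epsilon$. By (14),
$$\limsup_{h\to0}\mathbf E_x\sum_{k\le n}|\chi_k\Delta_kN|\le\epsilon\,\mathbf E_x\int|dN|.$$
Now let $\epsilon\to0$.

*If $N$ is continuous with bounded bracket*, put $\alpha_k=\mathbf E^{(k)}\chi_k^2$ and $\beta_k=\mathbf E^{(k)}\Delta_k\langle N\rangle$. Then
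$$\mathbf E_x\Big(\sum_{k\le n}\beta_k-\langle N\rangle_{nh}\Big)^2\le\mathbf E_x\sum_{k\le n}(\Delta_k\langle N\rangle)^2\to0.$$
Together with (13), this shows that every subsequence has a further subsequence along which, almost surely,
$$\sum_k\alpha_k\delta_{kh}\to K\,dL,\qquad\sum_k\beta_k\delta_{kh}\to d\langle N\rangle$$
weakly on $[0,t]$.

By Step 5 these limits are mutually singular. For a fixed outcome, choose a continuous $\psi:[0,t]\to[0,1]$ making $\int\psi\,dL+\int(1-\psi)\,d\langle N\rangle$ arbitrarily small. The bound
$$\sum\sqrt{\alpha_k\beta_k}\le\Big(\sum\psi(kh)\alpha_k\sum\beta_k\Big)^{1/2}+\Big(\sum\alpha_k\sum(1-\psi(kh))\beta_k\Big)^{1/2}$$
then shows that $\sum\sqrt{\alpha_k\beta_k}\to0$. Since $|\mathbf E^{(k)}[\chi_k\Delta_kN]|\le\sqrt{\alpha_k\beta_k}$, the proof is complete. ∎

## 5. Proof of Theorem 2

### Part (a)

The function $\eta=\mathbf E_\cdot L_h$ satisfies $\langle\eta,P_t\eta\rangle=\int_0^h\!\int_0^hp(s+s'+t)\,ds\,ds'$. Its spectral measure is therefore $z^{-2}(1-e^{-zh})^2\mu(dz)$. By (3),
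$$\mathbf E_mL_h^2=2\int z^{-2}(zh-1+e^{-zh})\,\mu(dz).$$
Take $\psi=(1+P_h)^{-1}\eta$. Conditional expectation minimises squared error, so (6) gives
$$\begin{aligned}hv(h)&\le\mathbf E_m\big(L_h-\psi(X_0)-\psi(X_h)\big)^2\\&=\mathbf E_mL_h^2-2\langle\eta,\psi\rangle=2\int\frac{zh-2\tanh(zh/2)}{z^2}\,\mu(dz).\end{aligned}$$
Since $y-2\tanh(y/2)\le\min(y,y^3)\le2y^3/(1+y^2)$, we get $v(h)\le4\operatorname{Re}G(i/h)$.

Next, $\operatorname{Re}G=|G|^2\operatorname{Re}\Phi$. We have $|G(i/h)|\le\sqrt2\,\ell_h$, and $1-\cos y\le2(1\wedge y^2)$ gives $\operatorname{Re}\Phi(i/h)\le2\Lambda_h$. This proves the second inequality.

Finally, if $F=f_h(X_0,X_h)$, then $D+c_hL_h$ is a function of $(X_0,X_h)$. By (11), $h\Gamma_h\ge\mathbf E_mD^2\ge c_h^2hv(h)$.

### Part (b): the lower bound

The idea is that elapsed time does not reveal whether it was spent accumulating local time or making one excursion.

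For small $s=1/\lambda$, condition (R) and monotonicity of $\nu$ give
$$\nu((s,\infty])\le Cs\nu(s)\le C\lambda\int_0^su\nu(u)\,du.$$
Hence
$$\Phi(\lambda)\le C\lambda\Big(\mathsf d+\int_0^su\nu(u)\,du\Big)\le C\lambda\Phi'(\lambda).$$
For $r\in[G(\lambda),2G(\lambda)]$, it follows that
$$\mathbf E_o[\lambda\tau_re^{-\lambda\tau_r}]=r\lambda\Phi'(\lambda)e^{-r\Phi(\lambda)}\ge c.$$
Since $ye^{-y}$ vanishes at $0$ and $\infty$, there is $A\ge1$, independent of $\lambda$, such that $\mathbf P_o(1/A\le\lambda\tau_r\le A)\ge c$.

Take $\lambda=4A/h$, $\delta=G(\lambda)\asymp\ell_h$ and $J=[h/(4A^2),h/4]$. Then
$$\mathbf P_o(\tau_r\in J)\ge c\qquad(\delta\le r\le2\delta).$$

For any real Borel function $\zeta$, put
$$\Psi(r,s)=(r-\zeta(s))^2\mathbf 1\{s\le h/2\},\qquad I(\zeta)=\int_0^{4\delta}\mathbf E_o\Psi(r,\tau_r)\,dr.$$

**Claim.** $I(\zeta)\ge c\,\ell_h^4\Lambda_h$, uniformly in $\zeta$.

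Let $\tau'$ be an independent copy of $\tau$, and let $r,r'\in[\delta,2\delta]$. On the event $\{\tau_r\in J,\ \tau'_{r'}\in J\}$,
$$\delta^2\le2\Psi(r+r',\tau_r+\tau'_{r'})+2\Psi(r,\tau_r+\tau'_{r'}).$$
Take expectations on this event and integrate in $r,r'$. The sum $\tau_r+\tau'_{r'}$ has the law of $\tau_{r+r'}$, and $\int_0^\infty\mathbf P_o(\tau_{r'}\in du)\,dr'=p(u)\,du$. Thus
$$c\delta^4\le2\delta I(\zeta)+2\int_\delta^{2\delta}\!\!\int_Jp(u)\,\mathbf E_o\Psi(r,\tau_r+u)\,du\,dr.$$

For $u\in J$, (5) gives $p(u)\le C\ell_h/h$, while (R) gives $u\nu(u)\ge c\Lambda_h$. The Mecke formula for the Poisson process of jumps of $\tau$ gives
$$r\int_0^\infty u\nu(u)\,\mathbf E_o\Psi(r,\tau_r+u)\,du=\mathbf E_o\Big[\Psi(r,\tau_r)\sum_{s\le r}\Delta\tau_s\Big]\le h\,\mathbf E_o\Psi(r,\tau_r).$$
Therefore $c\delta^4\le C(\delta+1/\Lambda_h)I(\zeta)$. Since $\Lambda_h\le C\Phi(1/h)=C/\ell_h$, the claim follows.

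Now put $\zeta_x(s)=\mathbf E_o[\hat f_h(x,X_{h-s})-L_{h-s}]$, replacing infinite values by zero. On $\{\tau_r\le h\}$, the strong Markov property gives
$$\mathbf E_x[L_h-\hat f_h(x,X_h)\mid\mathcal F_{\tau_r}]=r-\zeta_x(\tau_r).$$
Apply Jensen's inequality, average over $r\in[0,4\delta]$, and use $\tau_r=T+\tau_r\circ\theta_T$:
$$\mathbf E_x\big(L_h-\hat f_h(x,X_h)\big)^2\ge\frac1{4\delta}\mathbf E_x\big[I(\zeta_x(T+\cdot));\,T\le h/2\big]\ge c\,\ell_h^3\Lambda_h\,\pi_{h/2}(x).$$
Integration in $x$ and (5) give $v(h)\ge c\,\ell_h^2\Lambda_h$. With (a), this proves the two-sided estimates.

### Part (b): the limit theorem

Condition (R) forces $h\nu(h)\ge c$ for small $h$. So $\nu$ is infinite and $\Lambda_h\to\infty$.

The family $F=\hat f_h(X_0,X_h)/\ell_h$ is local by Jensen's inequality. It has $c_h=1/\ell_h$ and $\mathbf E_x\xi=0$. Hence $\Gamma_h=v(h)/\ell_h^2\asymp\Lambda_h$. It remains to check (2) with $b_h^2=\Gamma_h$.

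Truncate the jumps of $\tau$ at $h$, regarding killing as an infinite jump. At time $2\ell_h$, the truncated subordinator has mean at least $2h$ and variance $2\ell_hh^2\Lambda_h$. Chebyshev's inequality gives $\mathbf P_o(\tau_{2\ell_h}\le h)\le2\ell_h\Lambda_h$.

The Laplace transform gives $\mathbf P_o(\tau_{y\ell_h}\le h)\le e^{1-y}$. By independence of increments,
$$\mathbf P_o\big(L_h>(2+y)\ell_h\big)\le2\ell_h\Lambda_he^{1-y}.$$
For $y\ge2$, Jensen's inequality and stopping at $T$ now give
$$h^{-1}\mathbf E_m(F-y)_+^2\le h^{-1}m(\pi_h)\,\mathbf E_o(L_h/\ell_h-y)_+^2\le C\Lambda_he^{-y}.$$
This proves (2), and Theorem 1 applies.

### Part (c)

Keep this $F$, and let $\mathcal G=\sigma(X_{kh}:k\ge0)$. Given $\mathcal G$, the variables $\chi_k$ are independent and centred. The conditional law of $\chi_k$ depends only on $(X_{(k-1)h},X_{kh})$. Put
$$s_k=\mathbf E_x[\chi_k^2\mid\mathcal G],\qquad s_k^\epsilon=\mathbf E_x[\chi_k^2\mathbf 1\{|\chi_k|\le\epsilon\}\mid\mathcal G].$$
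By (14), $\sum_{k\le n}(s_k-s_k^\epsilon)\to0$ in $L^1$. Since $s_k^\epsilon\le\epsilon^2$, the martingale $\sum_{k\le n}(s_k^\epsilon-\mathbf E^{(k)}s_k^\epsilon)$ has second moment at most $C\epsilon^2$. Since $\mathbf E^{(k)}s_k=\mathbf E^{(k)}\chi_k^2$, (13) gives $\sum_{k\le n}s_k\to L_t$ in probability.

Apply Lindeberg's theorem conditionally on $\mathcal G$, along almost surely convergent subsequences. The remainder $L_t-L_{nh}$ has mean $O(\ell_h)=o(\sqrt{v(h)})$. Thus the conditional law of $(L_t-\hat L_t^h)/\sqrt{v(h)}$ converges weakly, in probability, to $\mathcal N(0,L_t)$.

Given $\mathcal G$, the event in (c) requires this variable to lie in a specified interval of length $2y$. On $\{L_t>0\}$, the conditional distribution functions converge uniformly, and the centred interval has the largest Gaussian mass. On $\{L_t=0\}$, the required conditional bound is $1$. Taking expectations proves (c).

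### Part (d)

Put $\Phi_0(\lambda)=\Phi(\lambda)-\mathsf d\lambda$. Monotonicity gives $s\nu(s)\le C\Phi_0(1/s)\le Cs^{-\alpha}$ for small $s$.

Hence lengths outside $[\epsilon/\lambda,1/(\epsilon\lambda)]$ contribute at most $C(\epsilon^{1-\alpha}+\epsilon^\alpha)\lambda^\alpha+C$ to $\Phi_0(\lambda)$. For a fixed small $\epsilon$ and large $\lambda$, this is at most $\Phi_0(\lambda)/2$. The remaining lengths contribute at most $\nu(\epsilon/\lambda)/(\epsilon\lambda)$.

It follows that $\nu(s)\asymp s^{-1-\alpha}$. So $\Lambda_h\asymp h^{-\alpha}$ and (R) holds. Finally, $\ell_h\asymp h^\alpha$ if $\mathsf d=0$, and $\ell_h\asymp h$ if $\mathsf d>0$. ∎

## 6. Proofs of the applications

### Proof of Theorem 3

Since $F\le\mathbf 1\{T\le h\}$, the family is local, and Theorem 1(a) gives $\Gamma_h\le Cc_h$.

Symmetry of $F$ and (6) give $\mathbf E_m[\xi_1\xi_{k+1}]=\langle g,P_{(k-1)h}g\rangle\ge0$. Hence $h\Gamma_h\ge\mathbf E_m\xi^2$. We bound this below using intervals with no crossing.

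Put $\alpha(s)=\mathbf P_o(X_s>0)$ and $\psi=p_s(o,\cdot)$. Reversibility gives
$$\alpha(s+\delta)-\alpha(s)=\tfrac12\mathbf E_m\big[(\psi(X_0)-\psi(X_\delta))(\mathbf 1_{X_\delta>0}-\mathbf 1_{X_0>0})\big].$$
By convexity of $p$,
$$\mathbf E_m(\psi(X_0)-\psi(X_\delta))^2=2\big(p(2s)-p(2s+\delta)\big)\le2\delta\, p(s)/s.$$
The difference of indicators vanishes unless $T\le\delta$. Cauchy–Schwarz and (5) therefore give
$$|\alpha(s+\delta)-\alpha(s)|^2\le C\delta/h\qquad(h/4\le s\le h/2,\ 0\le\delta\le h).$$

For $x,y\in[0,1]$, we have $xy+(1-x)(1-y)\ge\frac12(1-(x-y)^2)$. By (6),
$$\mathbf E_m[L_h;F=0]\ge\tfrac12\int_0^h\big(1-(\alpha(s)-\alpha(h-s))^2\big)\,ds\ge ch,$$
where the last bound uses $s$ near $h/2$. Cauchy–Schwarz and (5) yield
$$\mathbf E_m[L_h^2;F=0]\ge ch^2/m(\pi_h)\ge ch\ell_h\ge c\,\mathbf E_mL_h^2.$$
Since $\xi=-c_hL_h$ on $\{F=0\}$, we obtain $\mathbf E_m(c_hL_h)^2\le C\,\mathbf E_m\xi^2$. Finally,
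$$hc_h=\mathbf E_m(\xi+c_hL_h)^2\le C\,\mathbf E_m\xi^2\le Ch\Gamma_h.$$
The remaining assertions follow from Theorem 1. ∎

### Proof of Theorem 4

For $\rho=0$, we use Aronson's bound [Ar]:
$$p_t(x,y)\le Ct^{-1/2}e^{-(x-y)^2/(Ct)},$$
where $C$ depends only on the bounds for $a,w$. It applies because the bi-Lipschitz coordinate $\int_0^xw$ puts the generator in divergence form.

**Locality.** We first show that every elliptic diffusion, with any $\rho\ge0$, satisfies
$$[g]_1\le CM_g,\qquad M_g=\|g\|_\infty+h^{-1}\int|yg(y)|\,dy.\tag{15}$$

The semigroup $Q_t$ killed at $0$ does not depend on $\rho$. Its Green function is $2(|S(x)|\wedge|S(y)|)\mathbf 1_{xy>0}$, where $S(x)=\int_0^x1/a$. Thus $h^{-1}\int_0^\infty Q_t|g|\,dt\le CM_g$.

Aronson's bound gives $\|q_h(x,\cdot)\|_2^2\le Ch^{-1/2}$. Splitting at $|y|=\sqrt h$ gives $\int g^2w\,dy\le C\sqrt h\,M_g^2$. Lemma 6, applied on $\mathbb R\setminus\{0\}$, now gives $\|R_1|g|\|_\infty\le CM_g$.

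Also, $1-\phi_1(x)=\int_0^\infty Q_t\phi_1(x)\,dt\le C|x|$. By (9), $m(R_1|g|)=m(|g|R_11)\le CM_g$. This proves (15).

In Theorem 4, Aronson's bound gives $\mathbf E_x|F|^j\le C\bar f(x/\sqrt h)$ for $j=1,2,3$. So $F$ is local by (15). The third moment gives (2) with $b_h=h^{-1/4}$.

**Kernel comparison.** The process $X_t^h=X_{ht}/\sqrt h$ has coefficients $a^h=a(\sqrt h\,\cdot)$ and $w^h=w(\sqrt h\,\cdot)$, and local time $L_t^h=L_{ht}/\sqrt h$. Let $p^h$ be its density. The superscript $0$ refers to the coefficients frozen at $a_\pm,w_\pm$. Put $\omega_h=|a^h-a^0|+|w^h-w^0|$. We claim that
$$\sup_y|p_t^h(x,y)-p_t^0(x,y)|\le C_t\,e_h(x),\qquad e_h(x)^2=\int\omega_h(y)^2e^{-c|x-y|}dy.\tag{16}$$

On the region $\Sigma=\{|z|\ge1,\ |\arg z|\le3\pi/4\}$, consider the forms
$$\mathcal E_z^h(u,\varphi)=\tfrac12\int a^hu'\varphi'\,dx+z\int w^hu\varphi\,dx$$
on $H^1(\mathbb R)$, and the norm $\|u\|_z^2=\int(|u'|^2+|z||u|^2)\,dx$. We have $|\mathcal E_z^h(u,\bar u)|\ge c\|u\|_z^2$ and $\|u\|_\infty\le C\|u\|_z$.

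The symmetric resolvent kernel satisfies $\mathcal E_z^h(r_z^h(y,\cdot),\varphi)=\varphi(y)$. Therefore $\|r_z^h(y,\cdot)\|_z\le C$, and
$$r_z^0(x,y)-r_z^h(x,y)=(\mathcal E_z^h-\mathcal E_z^0)\big(r_z^0(x,\cdot),r_z^h(y,\cdot)\big).$$

The frozen kernel is explicit. Put $\tilde x=x\sqrt{w^0(x)/a^0(x)}$. On each quadrant, $\sqrt z\,r_z^0(x,y)$ is a fixed linear combination of $e^{-\sqrt{2z}|\tilde x-\tilde y|}$ and $e^{-\sqrt{2z}(|\tilde x|+|\tilde y|)}$. Hence
$$|\partial_yr_z^0(x,y)|+|z|^{1/2}|r_z^0(x,y)|\le Ce^{-c|x-y|}.$$
Cauchy–Schwarz gives $|r_z^h-r_z^0|(x,y)\le Ce_h(x)$. The inversion formula $p_t^h=(2\pi i)^{-1}\int_{\partial\Sigma}e^{zt}r_z^h\,dz$ proves (16).

**The centring.** We have
$$\bar c_h=\iint f(x,y)\,p_1^h(x,y)\,w^h(x)w^h(y)\,dx\,dy.$$
Since $e_h(x)\to0$, dominated convergence gives $\bar c_h\to\bar c_0$, the same integral with frozen coefficients.

Under the Hölder condition we may assume $\gamma\le1$. Then $\omega_h(x)+e_h(x)\le Ch^{\gamma/2}(1+|x|)$. Interpolating (16) with Aronson's bound gives, for $0<s<1$,
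$$|p_1^h-p_1^0|(x,y)\le Ch^{s\gamma/2}(1+|x|)\,e^{-(1-s)(x-y)^2/C}.$$
Thus $\bar c_h-\bar c_0=O(h^{s\gamma/2})$. This is $o(h^{1/4})$ once $s\gamma>1/2$.

For sharpness, take $a=1$, $w(x)=1+\min(1,\sqrt{x_+})$ and $f(x,y)=\mathbf 1_{[0,1]}(x)$. Then $\bar c_h=1+\frac23h^{1/4}$, so centring at $\bar c_0$ adds $\frac23L$ to the limit.

**The variance.** For a fixed integer $N$, put
$$J_h(N)=\mathbf E_0\Big(\sum_{k\le N}f(X_{k-1}^h,X_k^h)-\bar c_hL_N^h\Big)^2.$$
By (3), expanding the square gives finitely many integrals of products of $f$, $p^h$ and $w^h$. Aronson's bound, (16) and dominated convergence give
$$J_h(N)\to J_0(N),\qquad\mathbf E_0L_N^h\to\mathbf E_0L_N^0=\sqrt N\,\mathbf E_0L_1^0.$$
For $Nh\le1$, Theorem 1(a) at $t=Nh$ states that
$$\big|J_h(N)^{1/2}-(\sqrt h\,\Gamma_h\,\mathbf E_0L_N^h)^{1/2}\big|\le C,$$
with $C$ independent of $N$. Divide by $(\mathbf E_0L_N^h)^{1/2}$, let $h\to0$, and then let $N\to\infty$. This shows that both of the following limits exist and agree:
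$$K_f=\lim_{h\to0}\sqrt h\,\Gamma_h=\lim_{N\to\infty}\frac{J_0(N)}{\mathbf E_0L_N^0}.$$
Theorem 1(b) now gives the stated convergence.

**The stochastic equation.** Its solution is the diffusion with
$$a(x)=(1+\beta\operatorname{sgn}x)\exp\Big(\int_0^x2\mathsf b/\sigma^2\Big),\qquad w=a/\sigma^2.$$
Since $(a_++a_-)/2=1$, the occupation formula identifies our $L$ with the symmetric local time.

Setting $\mathsf b=0$ and $\sigma=1$ outside $[-R,R]$ makes the process elliptic. It changes neither $\bar c_0$ and $K_f$ nor the law up to the exit from $(-R,R)$. The stable convergence on $[0,t]$ therefore holds on the event that no exit occurs by time $t$. By nonexplosion, the probability of this event tends to one as $R\to\infty$. ∎

### Proof of Corollary 5

Take $F=g(X_0)$ with $g=\mathbf 1_{A_h}-\vartheta_h\mathbf 1_{A_h'}$. Then $c_h=0$. Since $\langle g,P_tg\rangle\ge0$, we have $\Gamma_h\ge\|g\|_2^2/h\ge m(A_h)/h$. Theorem 1(a) gives the matching upper bound. Hence $S=V-\vartheta_hV'$ satisfies $S/\sqrt{\Gamma_h}\Rightarrow B_L$.

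Theorem 1(a) also gives $hV_t'/m(A_h')\to L_t$ in probability. By monotonicity, this convergence is uniform on $[0,1]$. Now
$$V_1'(\hat\vartheta-\vartheta_h)=S_1,\qquad V_t-\hat\vartheta V_t'=S_t-S_1V_t'/V_1'.$$
Under $\mathbf P_o$, $L$ is continuous and $L_1>0$. The continuous mapping theorem and Brownian scaling give both conclusions, with $r_h=m(A_h)/(h\sqrt{\Gamma_h})$. ∎
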